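\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\newenvironment{pf}{\par\noindent{\it Proof.} -- }{\quad$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Negative eigenvalues in the singular Friedrichs model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider multiplication by $x^{2l}$ in $L_2(\R_+)$, perturbed by the integral operator with kernel $\gamma v(xy)$. Yafaev determined the number of its negative eigenvalues for every coupling constant $\gamma$. We give a short proof of his theorem under the original hypotheses, including the critical coupling and the exceptional values of $l$. The count comes from the density of a graph, and the exceptional case from explicit cosine trial functions. We also deduce the results for the kernels $\cos\langle x,y\rangle$ and $\sin\langle x,y\rangle$ in $\R^d$, with corrected eigenvalue counts for $d\geq2$.
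\end{abstract}

\section{Introduction}

The Friedrichs model concerns the sum of a multiplication operator and an integral operator. For sufficiently regular decaying kernels, its discrete spectrum is finite \cite{F}. Yafaev \cite{Y} found a different picture for the operator $H_\gamma=H_0+\gamma V$ in $L_2(\R_+)$, where $\gamma\in\R$ and
\[
(H_0f)(x)=x^{2l}f(x),\quad l>0,\qquad (Vf)(x)=\int_0^\infty v(xy)f(y)\,dy .
\]
Let $v(t)\sim\sum v_kt^{r_k}$ as $t\to0$. His main result \cite[Theorem 3.8]{Y} distinguishes two cases. If $l$ is one of the exceptional values $r_k+1/2$, every $\gamma\neq0$ produces infinitely many negative eigenvalues. Otherwise this happens exactly when $|\gamma|$ exceeds an explicit threshold $\sigma_l$. For $|\gamma|\leq\sigma_l$ there is one negative eigenvalue for each $k$ with $r_k+1/2<l$ and $\gamma v_k<0$. The principal application is to perturbations of $|x|^{2l}$ by the cosine and sine transforms in $\R^d$; for the scattering theory of such operators see \cite{Y1}.

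The purpose of this note is to prove the same theorem by simpler means. We keep two ideas of \cite{Y}: the Mellin transform, that is, the Fourier transform in $\xi=\ln x$, and the subtraction of the leading powers of $v$. In logarithmic variables the form of $H_0$ becomes $\|u\|^2$, and $V$ acquires a kernel $w(\xi+\eta)$. We split $w$ into a function with bounded Fourier transform, finitely many exponentials and a step function. The step is present only for exceptional $l$. The simplification lies in three places.

First, the exponentials contribute squares of unbounded functionals. In \cite[Lemma 2.5 -- Theorem 2.12]{Y} these are handled by a theory of strong linear independence, an inductive construction of trial vectors and estimates of cross terms. We observe that the joint graph of the functionals is dense in $L_2(\R)\oplus\mathbb C^m$. Their values can therefore be treated as independent coordinates, and the form becomes a direct sum.

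Second, for exceptional $l$ the proof in \cite[Theorem 2.4, Lemmas 3.12, 3.13]{Y} passes to a limit in $l$, introduces an unbounded Birman--Schwinger operator and constructs a core for it. We restrict the step kernel to a long interval. There its eigenfunctions are cosines, and it has many large eigenvalues of either sign.

Third, the compactness needed to define $H_\gamma$ follows from a direct Hilbert--Schmidt estimate, in place of complex interpolation.

The individual tools are classical. Lemma~\ref{dense} is a version of the usual variational lemma, see \cite{B}. Dense graphs are familiar from the theory of non-closable forms, cf.\ \cite{S}, and a related independence of a finite rank part from the rest of a Hankel form appears in \cite[Theorem 1.3]{Y3}. The cosines are those used to compute the norm of the Volterra operator \cite{H}. The ratio of $\Gamma$-functions in Section~4 also governs the sharp Hardy--Rellich inequalities \cite{Y2}, and no novelty is claimed for its maximization.

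Section~2 computes the index of a model form. The main theorem is stated and proved in Section~3, and Section~4 treats the operators in $\R^d$. No result of \cite{Y} is used in the proofs.

\section{The variational principle}

{\bf 1.}
For a Hermitian form $q$ we write $q[u]=q[u,u]$. Its index $\ind q$ is the supremum of the dimensions of finite-dimensional subspaces on which $q$ is negative definite. If $H$ is a self-adjoint operator bounded from below and $h$ is its closed form, the spectral theorem gives
\begin{equation}\label{var}
N_-(H):=\dim E_H(-\infty,0)=\ind h .
\end{equation}

\begin{lemma}\label{dense}
Let $q$ be a bounded Hermitian form on a Hilbert space $\mathcal K$, and let $G$ be a linear map from a vector space into $\mathcal K$ with dense range. Then the form $u\mapsto q[Gu]$ has the same index as $q$.
\end{lemma}

\begin{pf}
If $q[Gu]$ is negative definite on a subspace, then $G$ is injective there and $q$ is negative definite on the image. Conversely, a finite negative definite matrix $(q[e_i,e_j])$ stays negative definite when the $e_i$ are replaced by sufficiently close vectors $Gu_i$.
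\end{pf}

{\bf 2.}
Let $\mathcal C$ be the set of compactly supported functions in $L_2(\R)$. Fix distinct positive numbers $a_1,\dots,a_m$, where $m\geq0$, and for $u\in\mathcal C$ put
\[
\varphi_k(u)=\int_\R e^{-a_k\xi}u(\xi)\,d\xi,\qquad
S[u]=\iint_{\xi+\eta<0}u(\eta)\overline{u(\xi)}\,d\xi\,d\eta .
\]

\begin{theorem}\label{model}
Let $A$ be a bounded self-adjoint operator in $L_2(\R)$, let $c,c_1,\dots,c_m$ be real, and let
\[
q[u]=(Au,u)+cS[u]+\sum_{k=1}^m c_k|\varphi_k(u)|^2,\qquad u\in\mathcal C .
\]

$1^0$ If $c=0$, then $\ind q=N_-(A)+\#\{k:c_k<0\}$.

$2^0$ If $c\neq0$, then $\ind q=\infty$.
\end{theorem}

\begin{pf}
$1^0$ Define $G:\mathcal C\to L_2(\R)\oplus\mathbb C^m$ by $Gu=(u,\varphi_1(u),\dots,\varphi_m(u))$. If $(g,\zeta)$ is orthogonal to the range of $G$, then $g(\xi)=-\sum\zeta_ke^{-a_k\xi}$ almost everywhere. Unless $\zeta=0$, this sum grows exponentially as $\xi\to-\infty$, which is impossible for $g\in L_2(\R)$. Hence $\zeta=0$, $g=0$, and the range is dense. Now $q[u]$ is the value at $Gu$ of the form of the bounded operator $A\oplus\operatorname{diag}(c_1,\dots,c_m)$. The assertion follows from Lemma~\ref{dense} and \eqref{var}.

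$2^0$ On the subspace $L_2(-R,R)\subset\mathcal C$, the form $S$ is that of the bounded self-adjoint operator $(S_Ru)(\xi)=\int_{-R}^{-\xi}u(\eta)\,d\eta$. Put
\[
u_j(\xi)=\cos\mu_j(\xi+R),\qquad \mu_j=\frac{(2j+1)\pi}{4R},\qquad j=0,1,\dots
\]
Since $2\mu_jR=\pi/2+j\pi$, we have
\[
(S_Ru_j)(\xi)=\mu_j^{-1}\sin\mu_j(R-\xi)=(-1)^j\mu_j^{-1}u_j(\xi).
\]
Given $n$, let $\mathcal L$ be spanned by the $n$ orthogonal eigenfunctions $u_j$ with $j<2n$ and $(-1)^jc<0$. For these $j$ we have $\mu_j<\pi n/R$, so that
\[
(Au,u)+cS[u]\leq\Bigl(\|A\|-\frac{|c|R}{\pi n}\Bigr)\|u\|^2,\qquad u\in\mathcal L .
\]
Choose $R$ so large that the bracket is negative. Then $q$ is negative definite on the subspace of $\mathcal L$ where $\varphi_1=\dots=\varphi_m=0$. Thus $\ind q\geq n-m$ for every $n$.
\end{pf}

\section{The Friedrichs model}

{\bf 1.}
The operator $A$ will be supplied by the next lemma, which is the Mellin transform calculation of \cite{Y} in the variable $\xi$. We denote by $\hat u$ the unitary Fourier transform of $u$.

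\begin{lemma}\label{four}
Let $b$ be real and locally integrable on $\R$. Suppose that the functions $\beta^{(R)}(\lambda)=\int_{-R}^Rb(\xi)e^{-i\lambda\xi}d\xi$ converge to $\beta(\lambda)$ uniformly on $\R$ as $R\to\infty$, and put $p=\max|\beta|$. Then there is a self-adjoint operator $B$ with $\|B\|\leq p$ such that
\begin{equation}\label{B}
\iint b(\xi+\eta)u(\eta)\overline{u(\xi)}\,d\xi\,d\eta=(Bu,u),\qquad u\in\mathcal C .
\end{equation}
The number $N_-(I+\gamma B)$ is zero if $|\gamma|p\leq1$ and infinite if $|\gamma|p>1$.
\end{lemma}

\begin{pf}
Like each $\beta^{(R)}$, the function $\beta$ is continuous, vanishes at infinity and satisfies $\beta(-\lambda)=\overline{\beta(\lambda)}$. So the formula $\widehat{Bu}(\lambda)=\beta(\lambda)\hat u(-\lambda)$ defines a self-adjoint operator of norm at most $p$. For $u\in\mathcal C$ and large $R$, the integral in \eqref{B} does not change if $b$ is cut off outside $(-R,R)$. By the convolution theorem it equals $\int\beta^{(R)}(\lambda)\hat u(-\lambda)\overline{\hat u(\lambda)}\,d\lambda$, and letting $R\to\infty$ gives \eqref{B}. Completing the square, we get
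\[
\|u\|^2+\gamma(Bu,u)=\int_0^\infty\Bigl(|\hat u(\lambda)+\gamma\beta(\lambda)\hat u(-\lambda)|^2
+\bigl(1-|\gamma\beta(\lambda)|^2\bigr)|\hat u(-\lambda)|^2\Bigr)d\lambda .
\]
This is nonnegative if $|\gamma|p\leq1$. Otherwise $|\gamma\beta|>1$ on an interval $\Delta\subset\R_+$. Take for $\hat u(-\lambda)$, $\lambda>0$, any function in $L_2(\Delta)$, and choose $\hat u(\lambda)$ so that the first square vanishes. These $u$ form an infinite-dimensional subspace on which the form is negative definite.
\end{pf}

{\bf 2.}
Let $l>0$, and let $v$ be real, measurable and locally bounded on $(0,\infty)$. The following conditions are those of \cite{Y}.

\begin{assumption}\label{ass}
{\rm(a)} The improper integral $\int_1^\infty v(t)t^{-1/2-l-i\lambda}dt$ is uniformly convergent with respect to $\lambda\in\R$.

{\rm(b)} For some $N\geq0$, nonzero $v_1,\dots,v_N$ and exponents $-1/2<r_1<\dots<r_{N+1}$ with $r_{N+1}>l-1/2$,
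\[
v(t)=\sum_{k=1}^Nv_kt^{r_k}+O(t^{r_{N+1}}),\qquad t\to0 .
\]
\end{assumption}

Let $\mathcal D$ be the domain of $H_0^{1/2}$ with the norm $\|f\|_{\mathcal D}^2=\|f\|^2+\|x^lf\|^2$. The functions with compact support in $(0,\infty)$ form a dense subspace $\mathcal D_0\subset\mathcal D$, on which we define
\[
V[f]=\iint v(xy)f(y)\overline{f(x)}\,dx\,dy .
\]
The substitution $u(\xi)=e^{(l+1/2)\xi}f(e^\xi)$ is a bijection of $\mathcal D_0$ onto $\mathcal C$. With $w(\xi)=e^{(1/2-l)\xi}v(e^\xi)$ it gives
\begin{equation}\label{log}
\|x^lf\|=\|u\|,\qquad V[f]=\iint w(\xi+\eta)u(\eta)\overline{u(\xi)}\,d\xi\,d\eta .
\end{equation}
Condition (a) says that $\int_0^\infty w(\xi)e^{-i\lambda\xi}d\xi$ converges uniformly in $\lambda$. Condition (b) says that
\begin{equation}\label{wexp}
w(\xi)=\sum_{k=1}^Nv_ke^{-a_k\xi}+O(e^{-a_{N+1}\xi}),\qquad\xi\to-\infty,
\end{equation}
where $a_k=l-r_k-1/2$ and $a_{N+1}<0$.

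\begin{lemma}\label{comp}
Under Assumption~{\rm\ref{ass}}, $V[f]$ extends to a compact form on $\mathcal D$.
\end{lemma}

\begin{pf}
Split the integral $V[f]$ into the parts $xy>T$ and $xy<T$, where $T>1$. By \eqref{log} and Lemma~\ref{four}, the first part is bounded in modulus by
\[
\sup_\lambda\Bigl|\int_{\ln T}^\infty w(\xi)e^{-i\lambda\xi}d\xi\Bigr|\;\|f\|_{\mathcal D}^2,
\]
and the supremum tends to zero as $T\to\infty$. The second part is a Hilbert--Schmidt form on $\mathcal D$. Indeed, restricting to $y<x$ by symmetry and setting $t=xy$, we obtain
\begin{align*}
\iint_{xy<T}\frac{v(xy)^2\,dx\,dy}{(1+x^{2l})(1+y^{2l})}
&\leq2\int_0^Tv(t)^2\int_{\sqrt t}^\infty\frac{dx}{x(1+x^{2l})}\,dt\\
&=\frac1l\int_0^Tv(t)^2\ln(1+t^{-l})\,dt ,
\end{align*}
which is finite since $r_1>-1/2$. So $V[f]$ is a norm limit of compact forms.
\end{pf}

Recall the standard fact \cite{B} that adding to $\|H_0^{1/2}f\|^2$ a Hermitian form compact on $\mathcal D$ yields a closed form, bounded from below, whose operator has the same essential spectrum as $H_0$. We let $H_\gamma$ be the operator of the form $h_\gamma[f]=\|x^lf\|^2+\gamma V[f]$ on $\mathcal D$. Its negative spectrum is discrete, so $N_-(H_\gamma)$ counts negative eigenvalues with multiplicity.

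\medskip
{\bf 3.}
We can now state and prove the main theorem.

\begin{theorem}[Yafaev]\label{main}
Suppose that $v$ satisfies Assumption~{\rm\ref{ass}}.

$1^0$ Let $l\neq r_k+1/2$ for all $k$. Define
\begin{equation}\label{beta}
\beta_l(\lambda)=\int_0^\infty\Bigl(v(t)-\sum_{r_k<l-1/2}v_kt^{r_k}\Bigr)t^{-1/2-l-i\lambda}\,dt
\end{equation}
and $\sigma_l=(\max|\beta_l|)^{-1}\in(0,\infty]$. Then $N_-(H_\gamma)=\infty$ for $|\gamma|>\sigma_l$, while
\[
N_-(H_\gamma)=\#\{k:\ r_k<l-1/2,\ \gamma v_k<0\}\qquad\text{for }|\gamma|\leq\sigma_l .
\]

$2^0$ Let $l=r_n+1/2$ for some $n$. Then $N_-(H_\gamma)=\infty$ for all $\gamma\neq0$.
\end{theorem}

\begin{pf}
Put $c=0$ in case $1^0$ and $c=v_n$ in case $2^0$, and define $b$ by
\begin{equation}\label{split}
w(\xi)=b(\xi)+c\,\mathbf 1_{(-\infty,0)}(\xi)+\sum_{a_k>0}v_ke^{-a_k\xi}.
\end{equation}
By \eqref{wexp}, $b$ is integrable on $(-\infty,0)$. On $(0,\infty)$ it differs from $w$ by an integrable function. Hence Lemma~\ref{four} applies to $b$, and in case $1^0$ the substitution $t=e^\xi$ shows that $\beta=\beta_l$. Inserting \eqref{split} into \eqref{log}, we find
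\begin{equation}\label{id}
h_\gamma[f]=((I+\gamma B)u,u)+\gamma c\,S[u]+\sum_{a_k>0}\gamma v_k|\varphi_k(u)|^2,\qquad f\in\mathcal D_0 .
\end{equation}
Since $\mathcal D_0$ is dense in $\mathcal D$, formula \eqref{var} and Lemma~\ref{dense} identify $N_-(H_\gamma)$ with the index of \eqref{id}. By Theorem~\ref{model}, this index is infinite if $\gamma c\neq0$, which proves $2^0$. For $c=0$ it equals
\[
N_-(I+\gamma B)+\#\{k:a_k>0,\ \gamma v_k<0\}.
\]
By Lemma~\ref{four}, the first term is zero for $|\gamma|\leq\sigma_l$ and infinite otherwise.
\end{pf}

\section{Examples}

{\bf 1.}
We begin with the Bessel kernels to which the problem in $\R^d$ reduces. For $\alpha>0$ with $l-\alpha\notin\{0,2,4,\dots\}$, set
\[
\sigma_l(\alpha)=2^l\left|\frac{\Gamma((\alpha+l)/2)}{\Gamma((\alpha-l)/2)}\right| .
\]

\begin{proposition}\label{bes}
Let $v(t)=t^{1/2}J_{\alpha-1}(t)$ with $\alpha>0$. Then Assumption~{\rm\ref{ass}} holds for every $l>0$. If $l-\alpha\in\{0,2,4,\dots\}$, then $N_-(H_\gamma)=\infty$ for all $\gamma\neq0$. Otherwise $N_-(H_\gamma)=\infty$ for $|\gamma|>\sigma_l(\alpha)$, and
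\[
N_-(H_\gamma)=\#\{j\geq0:\ \alpha+2j<l,\ (-1)^j\gamma<0\}\qquad\text{for }|\gamma|\leq\sigma_l(\alpha).
\]
\end{proposition}

\begin{pf}
In the series $J_{\alpha-1}(t)=\sum_{j\geq0}\kappa_jt^{\alpha-1+2j}$ we have $(-1)^j\kappa_j>0$. This gives condition (b), the numbers $r_k+1/2$ being $\alpha,\alpha+2,\dots$

The asymptotics of $J_{\alpha-1}$ at infinity gives, with a constant $\theta$,
\[
w(\xi)=(2/\pi)^{1/2}e^{(1/2-l)\xi}\cos(e^\xi-\theta)+O(e^{-(1/2+l)\xi}),\qquad\xi\to+\infty .
\]
Van der Corput's lemma \cite[Ch.~VIII, \S1]{St} states that $|\int_s^{s'}e^{i\phi}d\xi|\leq8\rho^{-1/2}$ if $\phi$ is real and smooth and $|\phi''|\geq\rho>0$ on $[s,s']$. For $\phi(\xi)=\pm e^\xi-\lambda\xi$ we can take $\rho=e^s$, whatever $\lambda$ is. Integration by parts then gives
\[
\Bigl|\int_s^{s'}e^{(1/2-l)\xi}e^{i\phi(\xi)}d\xi\Bigr|\leq C_l\,e^{-ls},\qquad s\leq s'\leq s+1 .
\]
Summing over consecutive unit intervals, we obtain condition (a).

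In view of Theorem~\ref{main}, we only have to show that $\sigma_l=\sigma_l(\alpha)$ for non-exceptional $l$. We use Weber's integral \cite[10.22.43]{D}
\begin{equation}\label{weber}
\int_0^\infty J_{\alpha-1}(t)t^{-z}dt=2^{-z}\frac{\Gamma((\alpha-z)/2)}{\Gamma((\alpha+z)/2)},\qquad0<\Re z<\alpha .
\end{equation}
Let $P(t)$ be the sum of the terms $\kappa_jt^{\alpha-1+2j}$ with $\alpha+2j<l$. The function
\[
F(z)=\int_0^1(J_{\alpha-1}(t)-P(t))t^{-z}dt+\int_1^\infty J_{\alpha-1}(t)t^{-z}dt+\sum_{\alpha+2j<l}\frac{\kappa_j}{\alpha+2j-z}
\]
is meromorphic in a strip $0<\Re z<l+\delta$, $\delta>0$; for the second integral, note that $J_{\alpha-1}$ has a bounded primitive. For small $\Re z$ the last sum is $\int_0^1P(t)t^{-z}dt$. Hence $F$ equals the right-hand side of \eqref{weber} throughout the strip. For $\Re z=l$ the same sum is $-\int_1^\infty P(t)t^{-z}dt$, so $\beta_l(\lambda)=F(l+i\lambda)$. Finally, the product formula \cite[5.8.3]{D}
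\[
\left|\frac{\Gamma(a)}{\Gamma(a+iy)}\right|^2=\prod_{j\geq0}\Bigl(1+\frac{y^2}{(a+j)^2}\Bigr),\qquad a,y\in\R,\quad a\neq0,-1,\dots,
\]
shows that
\[
\left|\frac{\beta_l(\lambda)}{\beta_l(0)}\right|^2=\prod_{j\geq0}\frac{1+\lambda^2(\alpha+2j+l)^{-2}}{1+\lambda^2(\alpha+2j-l)^{-2}}\leq1 .
\]
Thus $\max|\beta_l|=|\beta_l(0)|=\sigma_l(\alpha)^{-1}$.
\end{pf}

{\bf 2.}
Let $d\geq1$. Denote by $\mathbf V^{(0)}$ and $\mathbf V^{(1)}$ the bounded operators in $L_2(\R^d)$ with kernels $(2\pi)^{-d/2}\cos\langle x,y\rangle$ and $(2\pi)^{-d/2}\sin\langle x,y\rangle$, respectively. For $\varepsilon=0,1$ put
\[
\mathbf H_\gamma^{(\varepsilon)}=|x|^{2l}+\gamma\mathbf V^{(\varepsilon)},\qquad
M_\varepsilon=\{\varepsilon,\varepsilon+2,\varepsilon+4,\dots\},\qquad\tau_n=(-1)^{\lfloor n/2\rfloor}.
\]

\begin{theorem}\label{Rd}
The negative spectrum of $\mathbf H_\gamma^{(\varepsilon)}$ is discrete.

$1^0$ If $l-d/2\notin M_\varepsilon$, it is infinite for $|\gamma|>\sigma_l(d/2+\varepsilon)$. For $|\gamma|\leq\sigma_l(d/2+\varepsilon)$,
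\begin{equation}\label{count}
N_-(\mathbf H_\gamma^{(\varepsilon)})=\sum_{\substack{m\in M_\varepsilon,\ m<l-d/2\\ \tau_m\gamma<0}}\binom{m+d-1}{d-1}.
\end{equation}

$2^0$ If $l-d/2\in M_\varepsilon$, it is infinite for all $\gamma\neq0$.
\end{theorem}

\begin{pf}
We use the classical decomposition in spherical harmonics \cite[Ch.~IV]{SW}. Let $\nu_n$ be the dimension of the space of spherical harmonics $Y_n$ of degree $n$. (For $d=1$ we have $\nu_0=\nu_1=1$, corresponding to even and odd functions, and $\nu_n=0$ for $n\geq2$.) On functions $|x|^{(1-d)/2}g(|x|)Y_n(x/|x|)$, the operator with kernel $(2\pi)^{-d/2}e^{\pm i\langle x,y\rangle}$ acts as $g\mapsto(\pm i)^nV_ng$. Here $V_n$ is the Hankel transform in $L_2(\R_+)$, whose kernel is that of Proposition~\ref{bes} with $\alpha=n+d/2$. Therefore $\mathbf H_\gamma^{(\varepsilon)}$ is unitarily equivalent to the orthogonal sum of copies of $H_0\geq0$ and of the operators
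\begin{equation}\label{chan}
H_0+\tau_n\gamma V_n,\qquad n\in M_\varepsilon,
\end{equation}
the $n$th taken $\nu_n$ times. For non-exceptional $\alpha$,
\[
\frac{\sigma_l(\alpha+2)}{\sigma_l(\alpha)}=\frac{\alpha+l}{|\alpha-l|}>1 .
\]
This ratio exceeds $1+2l/\alpha$ when $\alpha>l$, so $\sigma_l(n+d/2)\to\infty$. By Proposition~\ref{bes}, all but finitely many of the operators \eqref{chan} are nonnegative, which proves discreteness.

Both claims of infiniteness follow from Proposition~\ref{bes} with $n=\varepsilon$. In case $1^0$ this $n$ has the smallest threshold. So for $|\gamma|\leq\sigma_l(d/2+\varepsilon)$ the number $N_-(\mathbf H_\gamma^{(\varepsilon)})$ is the sum of $\nu_n$ over the pairs $n\in M_\varepsilon$, $j\geq0$ with $n+2j<l-d/2$ and $(-1)^j\tau_n\gamma<0$. Group the pairs according to $m=n+2j$. Then $(-1)^j\tau_n=\tau_m$, and $\nu_m+\nu_{m-2}+\cdots$ is the dimension $\binom{m+d-1}{d-1}$ of the space of homogeneous polynomials of degree $m$. This gives \eqref{count}.
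\end{pf}

{\bf 3.}
The exceptional values, the thresholds and the counts for $d=1$ agree with \cite[Theorems 4.3, 4.7, 4.8]{Y}. For $d\geq2$, formula \eqref{count} corrects the counts printed in Theorems 4.9 and 4.10 of the arXiv version of \cite{Y}, which are inconsistent with its main theorem. The Bessel coefficients alternate in sign, so only every second one contributes an eigenvalue, whereas Propositions 4.1 and 4.2 there add one for each successive coefficient. For example, the cosine kernel with $d/2+2<l<d/2+4$ and small $\gamma<0$ gives one negative eigenvalue, not two. In addition, for odd $n$ the sign in \eqref{chan} is $(-1)^{(n-1)/2}$ rather than $(-1)^{(n+1)/2}$, as the case $d=n=1$ shows.

\end{document}
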